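\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{On the Energy-Transport-Poisson System for Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Energy-transport models describe hot electrons in semiconductors. With the transport coefficients given by kinetic theory they degenerate at zero density and at zero temperature, and global existence for large data has been known only without the electric field. We prove the existence of global weak solutions with the self-consistent field for a family that contains the two standard models, those of Chen and of Lyumkis. The result holds in up to three dimensions under mixed boundary conditions, with no restriction on the size of the initial data, the applied voltage or the doping. For the Chen model with moderate doping we obtain bounded solutions that are classical wherever the density is positive. The proof rests on a temperature-weighted entropy whose production becomes coercive once it is combined with the Poisson equation.
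\end{abstract}

\maketitle

\section{Introduction}

In a small semiconductor device the electric field heats the electrons well above the temperature of the crystal, and the isothermal drift-diffusion equations lose their accuracy. Energy-transport models, which go back to Stratton \cite{St}, add a balance law for the electron energy. They arise as diffusion limits of the Boltzmann equation \cite{BD,J09} and are widely used in device simulation. Their existence theory lags behind their use. For the coefficients that kinetic theory produces, we know of no global existence theorem for large data in the presence of the electric field. This paper provides one.

\head{The energy-transport-Poisson system.}
Let $n$ be the electron density, $T$ the electron temperature, $V$ the electric potential and $\varrho(x)$ the doping profile. For parabolic energy bands the equations read \cite{BD,DJP,J09}
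\begin{subequations}\label{ET}
\begin{align}
&\pa_t n=\na\cdot J, && J=\na(nT^{\alpha})-nT^{\alpha-1}\na V,\label{ET1}\\
&\tfrac32\pa_t(nT)=\na\cdot J_e-J\cdot\na V+W, && J_e=\nu\big(\na(nT^{1+\alpha})-nT^{\alpha}\na V\big),\label{ET2}\\
&\Delta V=n-\varrho, && W=\frac32\,\frac{n(1-T)}{\tau(T)},\label{ET3}
\end{align}
\end{subequations}
where $\nu=\frac32+\alpha$. The mobility constant, the Debye length and the lattice temperature have been scaled to one. The term $-J\cdot\na V$ is the Joule heating, and $W$ describes relaxation to the lattice temperature. The exponent $\alpha$, usually written $\frac12-\beta$, depends on the scattering mechanism. The \emph{Chen model} \cite{Ch} has $\alpha=0$ and $\tau\equiv\tau_0$. The \emph{Lyumkis model} \cite{Ly} has $\alpha=\frac12$ and $\tau=\tau_0T^{1/2}$. We write
\[
w=nT,\qquad e=\tfrac32w,\qquad g=nT^\alpha,\qquad h=nT^{1+\alpha}.
\]

\head{Boundary conditions and hypotheses.}
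The device occupies a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\le3$. The contacts form a closed set $\Gamma_D\subset\pa\Omega$ of positive surface measure, and the rest of the boundary is insulating. We prescribe
\begin{equation}\label{BC}
\begin{aligned}
&(n,T,V)=(n_D,1,V_D)\ \text{ on }\Gamma_D,\qquad (n,T)|_{t=0}=(n_0,T_0),\\
&J,\ J_e,\ \na V\ \text{ have zero normal component on }\pa\Omega\setminus\Gamma_D.
\end{aligned}
\end{equation}
A subscript $D$ on a Sobolev space means zero trace on $\Gamma_D$, and $H^{-1}_D$ is the dual of $H^1_D$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] There is $q>3$ such that, for $G\in L^q$, the solution $\psi\in H^1_D$ of $\int\na\psi\cdot\na\varphi=\int G\cdot\na\varphi$, $\varphi\in H^1_D$, satisfies $\|\na\psi\|_{L^q}\le C\|G\|_{L^q}$.
\item[(H2)] $0\le\alpha\le\frac34$. The function $\tau$ is continuous, $\inf_{T\ge1}\tau>0$, and $\tau(T)=\tau_0T^\gamma$ for $T\le1$, with $\tau_0>0$ and $0\le\gamma\le1$.
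\item[(H3)] $\varrho,n_0,T_0,1/T_0\in L^\infty$ and $n_D,V_D\in W^{1,\infty}$, with $n_0\ge0$, $T_0>0$ and $\inf n_D>0$.
\end{itemize}
Hypothesis (H1) concerns only the geometry. It holds for smooth domains when $\Gamma_D$ is a union of boundary components, and for a large class of three-dimensional device geometries \cite{DR}. By interpolation we may assume $3<q\le\frac{33}{10}$. By the Sobolev embedding, the estimate in (H1) then extends to right-hand sides $\int f\varphi$ with $f\in L^{11/7}$ or $f\in L^{q/2}$, and in the second case the map $f\mapsto\psi\in W^{1,q}$ is compact. In particular, the potential generated by $n$ obeys
\begin{equation}\label{field}
\|\na V\|_{L^q}\le C\big(1+\|n\|_{L^{11/7}}\big).
\end{equation}
We set $\varrho^+=\|\max(\varrho,0)\|_{L^\infty}$ and $\Omega_\TT=\Omega\times(0,\TT)$.

\head{Literature review.}
The isothermal theory is classical \cite{GG}. Degond, G\'enieys and J\"ungel \cite{DGJ} identified the entropy structure of energy-transport systems and constructed global weak solutions when the diffusion matrix is uniformly positive definite. That assumption fails for \eqref{ET}, whose coefficients vanish with $n$ or $T$. For such coefficients there are stationary solutions near equilibrium \cite{FI} and local-in-time solutions \cite{CH}; see the survey \cite{J10}. J\"ungel, Pinnau and R\"ohrig \cite{JPR} obtained global solutions of a simplified model without Joule heating. The closest result is due to Zamponi and J\"ungel \cite{ZJ}. They proved global existence with the degenerate coefficients, including those of Lyumkis, when the electric field is dropped. We take two tools from their work: the functionals $\int n^2T^b$, and a time discretization in the variables $(g,h)$.

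Abdo and Lin \cite{AL} recently studied a two-dimensional Nernst-Planck-Navier-Stokes system in which the electric drift also carries the factor $1/T$. Their temperature is transported and diffused but not heated, and their global theorem requires it to be nearly constant.

\head{Main results.}
The first theorem covers the Lyumkis model with arbitrary doping. Products $nT^s$ are understood to vanish where $n=0$.

\begin{Thm}\label{thm1}
Suppose that $\alpha+\gamma>0$, or that $\tau_0\varrho^+<\frac32$. Then there are $n\ge0$, $T>0$ and $V$ on $\Omega\times(0,\infty)$ such that, for every $\TT>0$,
\begin{gather*}
n-n_D,\ w-n_D,\ g-n_D,\ h-n_D\in L^\infty(0,\TT;L^2)\cap L^2(0,\TT;H^1_D),\\
J,\ J_e,\ W\in L^2(\Omega_\TT),\qquad V-V_D\in L^\infty(0,\TT;W^{1,q}_D),
\end{gather*}
the equations \eqref{ET} hold in $L^2(0,\TT;H^{-1}_D)$, and $n,w\in C([0,\TT];L^2)$ take the initial values $n_0$ and $w_0=n_0T_0$.
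\end{Thm}

The second theorem removes the doping condition for the Chen model. Here the unknowns are $n$ and $w$, and $n/T$ stands for $n^2/w$ on $\{n>0\}$ and for $0$ elsewhere. The energy equation is used in its conservative form
\begin{equation}\label{total}
\pa_t\big(\tfrac32w+\tfrac12|\na V|^2\big)=\na\cdot\big(J_e-V(J-\na\pa_tV)\big)+W,\qquad W=\frac{3(n-w)}{2\tau_0},
\end{equation}
which is equivalent to \eqref{ET2} for solutions as regular as those of Theorem~\ref{thm1}.

\begin{Thm}\label{thm2}
Let $\alpha=0$ and $\tau\equiv\tau_0$. There are $n,w\ge0$, with $w>0$ a.e.\ on $\{n>0\}$, a potential $V$ and an exponent $p>1$ such that, for every $\TT>0$,
\begin{gather*}
n,w\in L^\infty(0,\TT;L^1),\qquad n\in L^2(\Omega_\TT),\qquad \sqrt n-\sqrt{n_D}\in L^2(0,\TT;H^1_D),\\
w-n_D\in L^{9/8}(0,\TT;W^{1,9/8}_D),\qquad V-V_D\in L^\infty(0,\TT;H^1_D),\\
J,\ \na\pa_tV\in L^p(0,\TT;L^{q'}),\qquad J_e\in L^{9/8}(\Omega_\TT).
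\end{gather*}
The Poisson equation holds in $H^{-1}_D$ for a.e.\ $t$. Equations \eqref{ET1} and \eqref{total}, with the initial values determined by $(n_0,w_0)$, hold against all test functions in $C^1_c([0,\infty);W^{1,\infty}_D)$.
\end{Thm}

For moderate doping we can say more.

\begin{Thm}\label{thm3}
Let $\alpha=0$, $\tau\equiv\tau_0$ and $\tau_0\varrho^+\le1$. The solution constructed in Theorem~\ref{thm1} satisfies $n\le Me^{t/\tau_0}T$, where $M=\max(\sup n_D,\sup n_0/T_0)$. The functions $n$ and $w$ are bounded on each $\Omega_\TT$ and locally H\"older continuous in $\Omega\times(0,\infty)$. If $\varrho$ is locally H\"older continuous, the solution is classical on the open set $\{n>0\}$.
\end{Thm}

We do not prove uniqueness, and we do not exclude the formation of vacuum.

\head{Mathematical challenges and strategies.}
The physical entropy controls the current $J$, but not its diffusive and electric parts separately. The functionals $\int n^2T^b$ of \cite{ZJ} give much stronger bounds without the field. With the field their production contains cross terms with $\na V/T$, and no lower bound on $T$ is available.

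Our approach resembles that of \cite{AL} for drifts of this type. There the entropy is weighted by the temperature, its dissipation is expanded, and the Poisson equation gives a sign to the term that couples the field to the density gradient. The remaining terms involve $\na T$ and are absorbed because the temperature is almost constant. This last step is not possible for \eqref{ET}, since the current both heats and cools the electrons and $T$ obeys no maximum principle.

Instead we use the freedom in the weight. The production of $n^2T^b$ is a quadratic form in the current, the temperature gradient and $\na V/T$. It is indefinite, because it contains no square of the last quantity. Testing the Poisson equation with a matching weight supplies that square, and for $b=-\frac34$ the sum is positive definite (Lemma~\ref{cold}). The price is a term involving the doping, which the relaxation absorbs at low temperature. Since $|b|<1$, interpolation with the energy bounds $n$ in $L^{11/7}$. This exponent exceeds the critical value $\frac32$, so the field is subcritical and high temperatures can be controlled next. As in \cite{AL}, the positivity of the approximate solutions comes from the dissipation in the equations for their logarithms.

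\head{Organization of the paper.}
Section~\ref{sec2} contains the pointwise entropy estimates, and Section~\ref{sec3} proves positive lower bounds for one time step. Section~\ref{sec4} introduces the approximation and derives uniform bounds. Theorem~\ref{thm1} is proved in Section~\ref{sec5}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec6}. Auxiliary lemmas and the solvability of the scheme are in the appendices. The constants $c,C>0$ may depend on the data and on $\TT$. Except in Section~\ref{sec3}, they do not depend on the approximation parameter $\ep$.

\section{Temperature-weighted entropy estimates}\label{sec2}

Let $n,T\in W^{1,q}$ be strictly positive, let $V\in W^{1,q}$, and let $\ep\in(0,1)$. We regularize the drift and the fluxes by setting
\begin{equation}\label{reg}
F=\frac{\na V}{T+\ep},\qquad \chi=\frac{T}{T+\ep},\qquad J=\na g-gF,\qquad J_e=\nu(\na h-hF).
\end{equation}
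Thus $TF=\chi\na V$. With $j=\na\log g-F$ and $\xi=\na\log T$ we have
\begin{equation}\label{grad}
J=gj,\qquad J_e=\nu h(j+\xi),\qquad \na\log(nT^s)=j+F+(s-\alpha)\xi .
\end{equation}
For a function $\Psi(x,n,e)$, with partial derivatives $\Psi_n$ and $\Psi_e$, we define the production
\[
P[\Psi]=J\cdot\na\Psi_n+J_e\cdot\na\Psi_e+\Psi_e\,TJ\cdot F .
\]
It is linear in $\Psi$, and for a weight $m(x)$,
\begin{equation}\label{product}
P[m\Psi]=mP[\Psi]+\na m\cdot(\Psi_nJ+\Psi_eJ_e),\qquad P[n]=0,\qquad P[e]=TJ\cdot F.
\end{equation}
We use the functions
\[
\cH=n\log(nT^{-3/2})-\tfrac52n,\qquad \Phi_b=n^2T^b=n^{2-b}w^b .
\]
The first is convex in $(n,e)$. So is the second when $b\le0$ or $b\ge2$, since its Hessian then has nonnegative diagonal entries and a determinant with the sign of $b(b-2)$. Their derivatives are
\[
\cH_n=\log(nT^{-3/2}),\quad \cH_e=-T^{-1},\quad (\Phi_b)_n=(2-b)nT^b,\quad (\Phi_b)_e=\tfrac23b\,nT^{b-1}.
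\]

\begin{lem}\label{ident}
We have $P[\cH]=g(|j|^2+\nu|\xi|^2)$ and $P[\Phi_b]=n^2T^{b+\alpha}Q_b$, where
\[
Q_b=A|j|^2+A(b-\alpha)\,j\cdot\xi+B(b-\alpha-1)|\xi|^2+\big(A+\tfrac23b\big)j\cdot F+B\,\xi\cdot F,
\]
with $A=2+\frac23\alpha b$ and $B=b+\frac23\alpha b$.
\end{lem}

\begin{proof}
By \eqref{grad}, $P[\cH]=g\big[j\cdot(j+F-\nu\xi)+\nu(j+\xi)\cdot\xi-j\cdot F\big]$. Since $\frac23\nu b=B$, we also have
\[
Q_b=(2-b)\,j\cdot\big(j+F+(b-\alpha)\xi\big)+B(j+\xi)\cdot\big(j+F+(b-\alpha-1)\xi\big)+\tfrac23b\,j\cdot F .
\]
It remains to expand and to use $2-b+B=A$.
\end{proof}

From now on we fix
\[
b_0=-\tfrac34,\qquad b_1=3+\alpha,\qquad \mathcal N=|j|^2+|\xi|^2+|F|^2 .
\]
The next lemma is the central estimate of the paper.

\begin{lem}\label{cold}
Let $\zeta=n^2T^{b_0+\alpha}/(T+\ep)$. Then
\[
P[\Phi_{b_0}]+\tfrac12\na V\cdot\na\zeta\ge c\,n^2T^{b_0+\alpha}\mathcal N .
\]
\end{lem}

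\begin{proof}
Put $s=\frac34+\alpha$. By \eqref{grad},
\[
\na V\cdot\na\zeta=n^2T^{b_0+\alpha}\,F\cdot\big(2j+2F-(s+\chi)\xi\big).
\]
For $b=b_0$ we have $A=2-\frac\alpha2$ and $B=-\frac34-\frac\alpha2$. The left-hand side of the claim, divided by $n^2T^{b_0+\alpha}$, therefore equals
\begin{multline*}
A|j|^2-As\,j\cdot\xi-B(1+s)|\xi|^2+\big(A+\tfrac12\big)j\cdot F+\big(B-\tfrac{s+\chi}2\big)\xi\cdot F+|F|^2\\
=A\Big|j-\frac s2\xi+\frac{2A+1}{4A}F\Big|^2+a_1|\xi|^2-a_2\,\xi\cdot F+a_3|F|^2 .
\end{multline*}
Since $\frac32\le A\le2$ and $0\le\chi\le1$, the coefficients satisfy
\begin{gather*}
a_1=\big(\tfrac34+\tfrac\alpha2\big)(1+s)-\tfrac14As^2\ge\tfrac{33}{32}+\tfrac78\alpha,\qquad
a_3=1-\frac{(2A+1)^2}{16A}\ge\tfrac7{32},\\
0<a_2=\tfrac3{16}-\tfrac\alpha{16}+\tfrac{\alpha^2}4+\tfrac\chi2\le\tfrac78 .
\end{gather*}
Hence $4a_1a_3\ge\frac{231}{256}>\frac{196}{256}\ge a_2^2$, and the form is positive definite, uniformly in $\chi$.
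\end{proof}

\begin{lem}\label{hot}
We have $P[\Phi_{b_1}]\ge c\,n^2T^{b_1+\alpha}\mathcal N-C\,n^2T^{1+2\alpha}|\na V|^2$.
\end{lem}

\begin{proof}
The part of $Q_{b_1}$ without $F$ is $A|j|^2+3A\,j\cdot\xi+2B|\xi|^2$. It is positive definite because
\[
8B-9A=b_1\big(8-\tfrac23\alpha\big)-18>0 .
\]
Young's inequality gives $Q_{b_1}\ge c\,\mathcal N-C|F|^2$, and $|F|\le|\na V|/T$.
\end{proof}

\section{Positive lower bounds for one time step}\label{sec3}

Fix $\ep$, nonnegative functions $n^-,w^-\in L^\infty$, and $V\in W^{1,q}$. For $\sigma\in[0,1]$, define $F$, $J$ and $J_e$ by \eqref{reg} with $\sigma V$ in place of $V$, and consider
\begin{equation}\label{step}
\sigma\,\frac{n-n^-}{\ep}=\na\cdot J,\qquad
\frac{3\sigma}2\,\frac{w-w^-}{\ep}=\na\cdot J_e-TJ\cdot F+\sigma W\qquad\text{in }H^{-1}_D .
\end{equation}
The unknowns are $g$ and $h$. They determine $T=h/g$, $n=gT^{-\alpha}$ and $w=hT^{-\alpha}$. By a \emph{positive solution} we mean a pair $g,h\in n_D+W^{1,q}_D$ that solves \eqref{step} and is strictly positive on $\overline\Omega$.

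\begin{prop}\label{apriori}
There are $c_*,C_*>0$, independent of $\sigma$, such that every positive solution satisfies $g,h\ge c_*$ and $\|g\|_{W^{1,q}}+\|h\|_{W^{1,q}}\le C_*$.
\end{prop}

\begin{proof}
In this proof the constants depend on $\ep$, $n^-$, $w^-$ and $V$. The drift is bounded in $L^q$, because $|F|\le|\na V|/\ep$. Write $y=\na\log g$ and $z=\na\log h$.

For $m\ge\max(0,\log\sup n_D)$, test the first equation with $(1-e^m/g)_+$, which is at most $(\log g-m)_+$. This gives
\[
\int_{\{\log g>m\}}|y|^2\le\int_{\{\log g>m\}}|F||y|+C\int(\log g-m)_+ ,
\]
so $g\le C$ by Lemma~\ref{stamp}.

Next let $\varphi=(m-\log(gh))_+$ with $m\le2\log\inf n_D$. Test the two equations with $\varphi/g$ and $\varphi/(\nu h)$, add them, and drop the nonnegative terms containing $n^-$ and $w^-$. We obtain
\[
\int(y+z-2F)\cdot\na\varphi\ge\int\varphi\Big(|y|^2+|z|^2-F\cdot(y+z)-\frac1\nu(y-F)\cdot F+\sigma\,\omega(T)\Big),
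\]
where
\[
\omega(T)=\frac{3(1-T)}{2\nu\,\tau(T)\,T^{1+\alpha}}-\Big(1+\frac3{2\nu}\Big)\frac{1}{\ep T^{\alpha}} .
\]
By (H2), $\omega$ is bounded from below on $(0,\infty)$. The terms $|y|^2+|z|^2$ absorb the cross terms, and $\na\varphi=-(y+z)$ where $\varphi>0$. Therefore
\[
\int|\na\varphi|^2\le2\int|F||\na\varphi|+C\int(1+|F|^2)\varphi .
\]
Lemma~\ref{stamp}, applied to $-\log(gh)$, gives $gh\ge c$. Consequently $h\ge c$, $T\ge c$ and $n\le C$.

Now (H1), applied to the first equation, bounds $g$ in $W^{1,q}$. Since $T|F|\le|\na V|$, it follows that $hF$ is bounded in $L^q$ and $TJ\cdot F$ in $L^{q/2}$. Moreover $W\le C$. We test the second equation with $(h-m)_+$ and obtain $h\le C$ from Lemma~\ref{stamp}. Hence $g\ge c$. All terms of order zero are now bounded, and (H1) bounds $h$ in $W^{1,q}$.
\end{proof}

\section{Time-discrete system}\label{sec4}

We use $\ep$ also as the time step, and write $\pa_\ep a^k=(a^k-a^{k-1})/\ep$. Start from $(n^0,w^0)=(n_0,w_0)$. Given $(n^{k-1},w^{k-1})$, let $V^{k-1}$ be the potential generated by $n^{k-1}$, and solve
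\begin{equation}\label{scheme}
\pa_\ep n^k=\na\cdot J,\qquad \pa_\ep e^k=\na\cdot J_e-TJ\cdot F+W\qquad\text{in }H^{-1}_D .
\end{equation}
Here and below, quantities without an index are evaluated at step $k$, except that $V=V^{k-1}$. The fluxes are those of \eqref{reg}.

\begin{prop}\label{solv}
For every $\ep\in(0,1)$ and $k\ge1$, system \eqref{scheme} has a positive solution.
\end{prop}

The proof is in Appendix~\ref{appB}. Suppose that $\Psi(x,n,e)$ is convex in $(n,e)$, and that $\Psi_n=\Psi_e=0$ at $(n,T)=(n_D,1)$. Then $\Psi_n$ and $\Psi_e$ are admissible test functions, and convexity gives
\begin{equation}\label{convex}
\pa_\ep\int\Psi\le-\int P[\Psi]+\int\Psi_eW .
\end{equation}
We introduce the dissipations
\[
\cD_i^k=\int n^2T^{b_i+\alpha}\mathcal N\quad(i=0,1),\qquad \cA^k=\int\big(g|j|^2+n^2T^{-7/4-\gamma}\big).
\]
Observe that
\begin{equation}\label{between}
\int n^2T^{s}\mathcal N\le\cD_0^k+\cD_1^k\qquad\text{for }\ \alpha-\tfrac34\le s\le3+2\alpha .
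\end{equation}
In particular $\|J\|_{L^2}^2+\|J_e\|_{L^2}^2\le C(\cD_0^k+\cD_1^k)$.

\begin{Thm}\label{uniform}
Under the assumptions of Theorem~\ref{thm1}, for every $\TT>0$ and all sufficiently small $\ep$,
\[
\max_{k\ep\le\TT}\Big(\int(\Phi_{b_0}+\Phi_{b_1})+\|\na V^k\|_{L^q}\Big)+\ep\sum_{k\ep\le\TT}\big(\cD_0^k+\cD_1^k+\cA^k\big)\le C .
\]
\end{Thm}

\begin{proof}
{\bf Step 1. The field energy.}
Let $\cE^k=\frac12\|\na(V^k-V_D)\|_{L^2}^2$. The Poisson equation and \eqref{scheme} give
\[
\int\na\pa_\ep V^k\cdot\na\varphi=\int J\cdot\na\varphi\qquad\text{for }\varphi\in H^1_D .
\]
Hence $\|\na\pa_\ep V^k\|_{L^2}\le\|J\|_{L^2}$, and the choice $\varphi=V^{k-1}-V_D$ yields
\begin{equation}\label{Eineq}
\pa_\ep\cE^k\le\int TJ\cdot F-\int J\cdot\na V_D+R^k,\qquad R^k=\int(1-\chi)J\cdot\na V+\frac\ep2\|J\|_{L^2}^2 .
\end{equation}
Since $1-\chi\le(\ep/T)^{3/8}$, we infer from \eqref{between} that
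\begin{equation}\label{Rbound}
\|(1-\chi)J\|_{L^2}^2\le\ep^{3/4}(\cD_0^k+\cD_1^k),\qquad |R^k|\le C\ep^{3/8}\big(1+\cE^{k-1}+\cD_0^k+\cD_1^k\big).
\end{equation}

\medskip
{\bf Step 2. The modified entropy.}
Put $K=1+\frac12\sup n_D$, $m=K-\frac12n_D$ and $\ell=\frac{11}4n_D+m\log n_D$. The function
\[
\Psi=\Phi_{b_0}+m\cH+Ke-\ell n
\]
is convex because $m\ge1$, and $m$ and $\ell$ are chosen so that $\Psi_n=\Psi_e=0$ at $(n_D,1)$. As $KT-m\log T\ge KT/2$, there is a constant $C_0$ such that
\[
\cL^k:=\int\Psi+K\cE^k+C_0\ \ge\ 1+\cE^k+c\int\big(\Phi_{b_0}+n+w\big).
\]
We also record the interpolation
\begin{equation}\label{interp}
n^{11/7}=\Phi_{b_0}^{4/7}w^{3/7}\le\Phi_{b_0}+w .
\end{equation}
Add $K$ times \eqref{Eineq} to \eqref{convex}. The Joule terms cancel. By \eqref{product} and Lemmas~\ref{ident} and~\ref{cold},
\[
\pa_\ep\cL^k+c\,\cD_0^k+\int g(|j|^2+\nu|\xi|^2)\le I_1+I_2+I_3+KR^k,
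\]
where
\begin{gather*}
I_1=\int J\cdot\na(\ell-KV_D)-\int\na m\cdot\Big(\cH_nJ-\frac{J_e}T\Big),\qquad I_2=\int\Big(K-\frac mT\Big)W,\\
I_3=\frac12\int\na V\cdot\na\zeta-\frac34\int\frac{n^2T^{-7/4}(1-T)}{\tau(T)} .
\end{gather*}

By \eqref{grad} and Young's inequality,
\[
I_1\le\frac12\int g(|j|^2+\nu|\xi|^2)+C\int g\big(1+\log^2n+\log^2T\big).
\]
The last integral is at most $C\cL^k$. This follows from \eqref{interp} and the inequalities
\[
g\le n+w,\qquad g\log^2T\le C\big(\Phi_{b_0}^{1/2}+w\big),\qquad g\log^2n\le w+n|\log n|^{2/(1-\alpha)} .
\]
The integrand of $I_2$ is nonpositive unless $m/K\le T\le1$, so $I_2\le C\int n\le C\cL^k$.

For $I_3$, we test the Poisson equation with $\zeta-\zeta_D$, where $\zeta_D=n_D^2/(1+\ep)$. Since $n^{k-1}\zeta\ge0$,
\[
\int\na V\cdot\na\zeta=\int(\varrho-n^{k-1})(\zeta-\zeta_D)+\int\na V\cdot\na\zeta_D\le\varrho^+\int n^2T^{\alpha-7/4}+C\cL^{k-1}.
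\]
On $\{T\le1\}$, the contributions of the doping and the relaxation add up to
\[
n^2T^{-7/4-\gamma}\Big(\frac{\varrho^+}2\,T^{\alpha+\gamma}-\frac{3(1-T)}{4\tau_0}\Big).
\]
If $\alpha+\gamma>0$ or $\tau_0\varrho^+<\frac32$, the bracket is at most $-c$ for $T$ below some $T_*\in(0,1)$. On $\{T\ge T_*\}$, both contributions and $n^2T^{-7/4-\gamma}$ are bounded by $C\Phi_{b_0}$. Thus
\[
I_3\le-c\int n^2T^{-7/4-\gamma}+C(\cL^k+\cL^{k-1}).
\]

Together with \eqref{Rbound}, these bounds give, for small $\ep$,
\[
\pa_\ep\cL^k+c(\cD_0^k+\cA^k)\le C(\cL^k+\cL^{k-1})+C\ep^{3/8}\cD_1^k .
\]
For $l\ep\le\TT$ define the finite quantities
\[
X_l=\max_{0\le k\le l}\cL^k+\ep\sum_{k=1}^l(\cD_0^k+\cA^k),\qquad
Y_l=\max_{0\le k\le l}\int\Phi_{b_1}+\ep\sum_{k=1}^l\cD_1^k .
\]
The discrete Gr\"onwall inequality yields
\begin{equation}\label{X}
X_l\le C_1\big(1+\ep^{3/8}Y_l\big),
\end{equation}
with $C_1$ independent of $\ep$ and $l$.

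\medskip
{\bf Step 3. High temperatures.}
Suppose that $\|\na V^k\|_{L^q}\le M$ for all $k<l$. We apply \eqref{convex} to
\[
\Psi=\Phi_{b_1}-(2-b_1)n_D\,n-\tfrac23b_1n_D\,e .
\]
The relaxation term $\Psi_eW$ is at most $C(\Phi_{b_0}+w)$. Indeed, $(\Phi_{b_1})_eW$ is positive only where $T<1$, and $-W$ only where $T>1$. Let $f=nT^{1/2+\alpha}$. By Lemma~\ref{hot} and \eqref{product}, for $k\le l$,
\[
\pa_\ep\int\Psi+c\,\cD_1^k\le C\int f^2|\na V|^2+C\int\big(|J|+|J_e|+|J||\na V|\big)+C\cL^k .
\]
Since $q>3$, the embedding $H^1\subset L^{2q/(q-2)}$ is compact. Hence, for any $\eta>0$,
\[
\int f^2|\na V|^2\le M^2\|f\|_{L^{2q/(q-2)}}^2\le\eta\|\na f\|_{L^2}^2+C_{\eta,M}\|f\|_{L^2}^2 .
\]
By \eqref{grad} and \eqref{between} we have $\|\na f\|_{L^2}^2\le C(\cD_0^k+\cD_1^k)$, and $f^2\le\Phi_{b_0}+\Phi_{b_1}$. The terms containing $J$ and $J_e$ are at most $\eta(\cD_0^k+\cD_1^k)+C_{\eta,M}$. Choosing $\eta$ small, we find
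\[
\pa_\ep\int\Psi+c\,\cD_1^k\le C_M\Big(\cL^k+\cD_0^k+\int\Phi_{b_1}\Big).
\]
Now $|\int(\Psi-\Phi_{b_1})|\le C\cL^k$. Summation and the discrete Gr\"onwall inequality give, for $\ep$ small in terms of $M$,
\begin{equation}\label{Y}
Y_l\le C_M'X_l .
\end{equation}

\medskip
{\bf Step 4. Closing the estimates.}
By \eqref{field} and \eqref{interp}, we can fix $M\ge\|\na V^0\|_{L^q}$, independent of $\ep$, such that $\cL^k\le2C_1$ implies $\|\na V^k\|_{L^q}\le M$. Take $\ep$ so small that also $C_1C_M'\ep^{3/8}\le\frac12$. If $\|\na V^k\|_{L^q}\le M$ for all $k<l$, then \eqref{X} and \eqref{Y} give $X_l\le2C_1$, and therefore $\|\na V^l\|_{L^q}\le M$. By induction, $X_l\le2C_1$ and $Y_l\le2C_1C_M'$ whenever $l\ep\le\TT$.
\end{proof}

\section{Global existence}\label{sec5}

We prove Theorem~\ref{thm1}. Let $n_\ep,T_\ep,g_\ep,J_\ep,\dots$ denote the functions that take the values of step $k$ on $((k-1)\ep,k\ep]$, and let $V_\ep=V^{k-1}$ there. We work on a fixed interval $(0,\TT)$ and pass to subsequences without comment. A diagonal argument then gives a solution for all times.

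\subsection{Compactness}
By Theorem~\ref{uniform}, \eqref{grad} and \eqref{between}, the functions $n_\ep,w_\ep,g_\ep,h_\ep$ are bounded in $L^\infty(0,\TT;L^2)\cap L^2(0,\TT;H^1)$. For $n_\ep$ this uses $\alpha\le\frac34$. The fluxes $J_\ep$, $J_{e,\ep}$ and $g_\ep F_\ep$ are bounded in $L^2(\Omega_\TT)$. So is $W_\ep$, because
\begin{equation}\label{Wbound}
|W|\le C\big(nT^{-\gamma}+w\big)
\end{equation}
and $2\gamma\le\frac74+\gamma$. The Joule term $\chi_\ep J_\ep\cdot\na V_\ep$ is bounded in $L^2(0,\TT;L^{6/5})$. The difference quotients $\pa_\ep n_\ep$ and $\pa_\ep w_\ep$ are therefore bounded in $L^2(0,\TT;H^{-1}_D)$.

By Lemma~\ref{compact}, $n_\ep\to n$ and $w_\ep\to w$ in $L^2(\Omega_\TT)$ and almost everywhere. The shifted densities $n_\ep(\cdot-\ep)$ have the same limit. By (H1), $V_\ep\to V$ in $L^2(0,\TT;W^{1,q})$, where $V$ is the potential generated by $n$. We may assume that $\na V_\ep$ converges almost everywhere.

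\subsection{Identification of the limit}
On $\{n>0\}$ we have $T_\ep\to T:=w/n$ almost everywhere. The bound on $\Phi_{b_0}$ and Fatou's lemma show that $T>0$ there. On $Z=\{n=0\}$ we set $T=1$.

Let $s_-=-\frac78-\frac\gamma2$ and $s_+=\frac{3+\alpha}2$. The functions $n_\ep T_\ep^{s_\pm}$ are bounded in $L^2(\Omega_\TT)$. For $s_-<s<s_+$ we can write
\[
n_\ep T_\ep^s=n_\ep^{\vartheta}\big(n_\ep T_\ep^{s_\pm}\big)^{1-\vartheta}
\]
with a suitable sign and some $\vartheta\in(0,1]$. Hence $n_\ep T_\ep^s\to0$ in $L^2(Z)$, and it follows that $n_\ep T_\ep^s\to nT^s$ in $L^1(\Omega_\TT)$ and weakly in $L^2(\Omega_\TT)$. This applies to $s=1,\alpha,1+\alpha,-\gamma$. It identifies the limits of $w_\ep$, $g_\ep$ and $h_\ep$, and, by \eqref{Wbound}, that of $W_\ep$. The boundary values are preserved under weak convergence in $L^2(0,\TT;H^1)$.

On $\{n>0\}$ the drift $g_\ep F_\ep$ converges to $nT^{\alpha-1}\na V$ almost everywhere, hence weakly in $L^2$. On $Z$, the bound on $\cA^k$ gives
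\[
\iint_Z|J_\ep|\le\Big(\iint_Zg_\ep\Big)^{1/2}\Big(\iint g_\ep|j_\ep|^2\Big)^{1/2}\to0,
\]
and $\na g=0$ a.e.\ on $Z$. Thus $J_\ep$ converges weakly in $L^2(\Omega_\TT)$ to the current $J$ in \eqref{ET1}.

Next, $h_\ep F_\ep=\chi_\ep g_\ep\na V_\ep$, and $(1-\chi_\ep)g_\ep\le\ep^{3/8}n_\ep T_\ep^{\alpha-3/8}\to0$ in $L^2$. So $J_{e,\ep}$ converges weakly to the flux $J_e$ in \eqref{ET2}. Finally, $(1-\chi_\ep)J_\ep\to0$ in $L^2$ by \eqref{Rbound}, so the Joule term converges weakly to $J\cdot\na V$.

We multiply \eqref{scheme} by a test function, sum by parts in time, and let $\ep\to0$. This gives \eqref{ET} with the initial values $(n_0,w_0)$. Continuity in time with values in $L^2$ follows from the Lions-Magenes lemma. \qed

\section{The Chen model}\label{sec6}

In this section $\alpha=0$, so that $g=n$, $h=w$ and $\nu=\frac32$. We first note two identities for the solutions of Theorem~\ref{thm1}. Differentiating the Poisson equation in time gives $\pa_tV\in L^2(0,\TT;H^1_D)$ and
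\begin{equation}\label{Vt}
\int\na\pa_tV\cdot\na\psi=\int J\cdot\na\psi,\qquad\psi\in H^1_D .
\end{equation}
The choice $\psi=V\varphi$, with $\varphi\in W^{1,\infty}_D$, turns \eqref{ET2} into the conservation law in \eqref{total}.

For $\varphi\in H^1_D\cap L^\infty$ we may test the Poisson equation with $n\varphi$, by truncating $n$ and using $\na V\in L^q$. This removes $\na n\cdot\na V$ from the Joule term and gives
\begin{equation}\label{heat}
\langle\pa_tw,\varphi\rangle+\int\na w\cdot\na\varphi=\frac53\int n\na V\cdot\na\varphi+\frac23\int\Big(n(n-\varrho)+\frac nT|\na V|^2+W\Big)\varphi .
\end{equation}

\subsection{Arbitrary doping}
We prove Theorem~\ref{thm2}. For $0<\gamma\le\frac12$, Theorem~\ref{thm1} provides a solution with the relaxation time $\tau_\gamma(T)=\tau_0\min(1,T)^\gamma$. We bound these solutions independently of $\gamma$, omitting the index, and then let $\gamma\to0$.

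\medskip
{\bf Step 1. The physical entropy.}
In the scheme, apply \eqref{convex} to $\Psi=\cH+e-n\log n_D$ and add \eqref{Eineq}. We obtain the discrete form of the free energy inequality of \cite{DGJ},
\[
\pa_\ep\Big(\int\Psi+\cE^k\Big)+\int n\Big(|j|^2+\frac32|\xi|^2+\frac{3(1-T)^2}{2\tau_\gamma T}\Big)\le\int J\cdot\na(\log n_D-V_D)+R^k .
\]
For fixed $\gamma$ we have $\ep\sum|R^k|\to0$ as $\ep\to0$, by \eqref{Rbound} and Theorem~\ref{uniform}. Also $\Psi\ge c(n+w)-C$ and $\tau_\gamma\le\tau_0$. For small $\ep$, Gr\"onwall's inequality therefore bounds
\[
\max_k\int\big(n+w+|\na V^k|^2\big)\qquad\text{and}\qquad\ep\sum_k\int n\big(|j|^2+|\xi|^2+T^{-1}\big)
\]
by a constant independent of $\gamma$.

Now test the Poisson equation with $n/(T+\ep)-n_D/(1+\ep)$. As in the estimate of $I_3$,
\[
\int nF\cdot(j+F-\chi\xi)\le\varrho^+\int\frac nT+C .
\]
Hence $\ep\sum\int n|F|^2$ is bounded, and so is $\ep\sum\|\na\sqrt n\|_{L^2}^2$. Letting $\ep\to0$, we get
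\begin{equation}\label{ent}
\sup_{t\le\TT}\int\big(n+w+|\na V|^2\big)+\iint_{\Omega_\TT}\Big(|\na\sqrt n|^2+\frac nT+\frac{n|\na V|^2}{T^2}\Big)\le C .
\end{equation}

\medskip
{\bf Step 2. The density and the field.}
By \eqref{ent}, $\sqrt n$ is bounded in $L^\infty(0,\TT;L^2)\cap L^2(0,\TT;L^6)$. So $\na n$ and $J$ are bounded in $L^2(0,\TT;L^1)\cap L^1(0,\TT;L^{3/2})$. Since $q'<\frac32$, they are bounded in $L^p(0,\TT;L^{q'})$ for some $p>1$. By \eqref{Vt}, (H1) and duality, the same holds for $\na\pa_tV$.

We take $\psi=V-V_D$ in \eqref{Vt} and test the Poisson equation with $n-n_D$. This gives
\[
\frac12\frac d{dt}\|\na(V-V_D)\|_{L^2}^2+\int\frac nT|\na V|^2=\int(\varrho-n)(n-n_D)+\int\na n_D\cdot\na V-\int J\cdot\na V_D .
\]
Therefore $n$ and $G=\sqrt{n/T}\,|\na V|$ are bounded in $L^2(\Omega_\TT)$.

\medskip
{\bf Step 3. The energy density.}
We use the method of Boccardo and Gallou\"et \cite{BG}. We have $|W|\le C(n+w+\sqrt n\sqrt{n/T})$, so the source in the last integral of \eqref{heat} is bounded in $L^1(\Omega_\TT)$. Moreover $|n\na V|=\sqrt w\,G$. Put
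\[
Y=\iint_{\Omega_\TT}(1+w)^{-7/6}|\na w|^2 .
\]
The bounded test function $\varphi=(1+n_D)^{-1/6}-(1+w)^{-1/6}$ gives, with \eqref{ent},
\[
Y\le C+CY^{1/2}+C\iint|\na w|\le C+CY^{1/2}\Big(\iint(1+w)^{7/6}\Big)^{1/2}.
\]
By the H\"older and Sobolev inequalities,
\[
\int(1+w)^{3/2}\le\|1+w\|_{L^1}^{2/3}\,\big\|(1+w)^{5/12}\big\|_{L^6}^2,
\]
so that $\iint(1+w)^{3/2}\le C(1+Y)$ and $\iint(1+w)^{7/6}\le C(1+Y)^{1/3}$. Hence $Y\le C$.

It follows that $w$ is bounded in $L^{3/2}(\Omega_\TT)$, $\na w$ in $L^{9/8}(\Omega_\TT)$, and $n\na V$ in $L^{6/5}(\Omega_\TT)$. By \eqref{heat}, $\pa_tw$ is bounded in $L^1(0,\TT;(W^{1,9}_D)')$.

\medskip
{\bf Step 4. The limit $\gamma\to0$.}
By Lemma~\ref{compact}, a subsequence satisfies $n_\gamma\to n$ and $w_\gamma\to w$ in $L^1(\Omega_\TT)$ and almost everywhere. The bounds in $L^\infty(0,\TT;L^1)$ and $L^2(\Omega_\TT)$ improve the first convergence to $L^2(0,\TT;L^{6/5})$. Hence $V_\gamma\to V$ in $L^2(0,\TT;H^1)$. By \eqref{ent}, it also converges in $L^{p'}(0,\TT;L^q)$.

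Fatou's lemma and the bound on $n_\gamma^2/w_\gamma$ show that $w>0$ a.e.\ on $\{n>0\}$. Thus $T_\gamma\to w/n\in(0,\infty)$ there. By \eqref{ent}, each of the functions
\[
\frac{n_\gamma}{T_\gamma}\na V_\gamma,\qquad W_\gamma-\frac{3(n_\gamma-w_\gamma)}{2\tau_0}
\]
is dominated by $\sqrt{n_\gamma}$ times a function bounded in $L^2(\Omega_\TT)$. They are therefore bounded in $L^{4/3}(\Omega_\TT)$ and tend to zero in $L^1(\{n=0\})$. On $\{n>0\}$ they converge almost everywhere, to $(n^2/w)\na V$ and to $0$ respectively.

This identifies the limits of $J_\gamma$ and $W_\gamma$, and $n_\gamma\na V_\gamma\to n\na V$ in $L^1(\Omega_\TT)$. The product $V_\gamma(J_\gamma-\na\pa_tV_\gamma)$ pairs a sequence that converges strongly in $L^{p'}(0,\TT;L^q)$ with one that converges weakly in $L^p(0,\TT;L^{q'})$. We can thus pass to the limit in \eqref{ET1} and \eqref{total}. The stated regularity and the boundary values follow from weak convergence. \qed

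\subsection{Bounded solutions}
We prove Theorem~\ref{thm3}. In the scheme, let $u=n/T=n^2/w$. This is a convex function of $(n,e)$, with $u_n=2/T$ and $u_e=-\frac23T^{-2}$. Set
\[
M^k=M(1-\ep/\tau_0)^{-k},\qquad f(u)=(u-M^k)_+^2,\qquad z=\na\log u=j+F-\xi .
\]
From \eqref{grad} we compute
\[
P[u]=u\big(2|\xi|^2-\tfrac23j\cdot F\big),\qquad u_nJ+u_eJ_e=u(z-F).
\]
With $\zeta=uf'(u)/(T+\ep)\in H^1_D$, it follows that
\[
P[f(u)]+\na V\cdot\na\zeta=uf'\Big(2|\xi|^2-\big(\tfrac23+\chi\big)\xi\cdot F+\tfrac23|F|^2+\tfrac13z\cdot F\Big)+u^2f''|z|^2 .
\]
The first three terms in the bracket add up to at least $\frac{23}{72}|F|^2$, and $uf''\ge f'$. Hence the right-hand side is nonnegative.

The Poisson equation and the condition $\tau_0\varrho^+\le1$ give
\[
\int\na V\cdot\na\zeta+\int f'u_eW\le\int uf'\Big(\frac{\varrho^+}{T}-\frac{1-T}{\tau_0T}\Big)\le\frac1{\tau_0}\int uf' .
\]
The function $(u-M)_+^2$ is jointly convex in $(n,e,M)$, and $\pa_\ep M^k=M^k/\tau_0$. As in \eqref{convex}, we conclude that
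\[
\pa_\ep\int(u^k-M^k)_+^2\le\frac2{\tau_0}\int(u^k-M^k)_+^2 .
\]
For $\ep<\tau_0/2$, induction gives $u^k\le M^k$. In the limit, $n/T\le Me^{t/\tau_0}$.

Thus $n$ solves a heat equation whose source is the divergence of a field in $L^\infty(0,\TT;L^q)$. As $q>d$, the De Giorgi-Nash theory shows that $n$ is bounded and locally H\"older continuous \cite[Ch.~III, \S\S7 and 10]{LSU}. The truncation proof of boundedness uses only the Sobolev inequality, so it applies to our boundary conditions. The same argument then applies to \eqref{heat}. There the divergence term lies in $L^\infty(0,\TT;L^q)$, and the other sources, apart from the damping $-w/\tau_0$, lie in $L^\infty(0,\TT;L^{q/2})$.

Suppose finally that $\varrho$ is locally H\"older continuous. Then $\na V$ is locally bounded in $C^{1}$ with respect to $x$, and it lies in $H^1(0,\TT;L^2)$. It is therefore locally H\"older continuous in $(x,t)$. On $\{n>0\}$ the temperature is positive and locally H\"older continuous. The Schauder estimates for equations in divergence form show that $\na n$ and $\na w$ are locally H\"older continuous there. After expanding the divergences and using $\Delta V=n-\varrho$, the classical Schauder estimates complete the proof. \qed

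\appendix

\section{Auxiliary lemmas}\label{appA}

The first lemma is Stampacchia's $L^\infty$ estimate, in the form used above.

\begin{lem}\label{stamp}
Let $f\in H^1$ satisfy $f\le m_0$ on $\Gamma_D$, and let $G\in L^q$ and $H\in L^{q/2}$ be nonnegative. Suppose that, for all $m\ge m_0$,
\[
\int_{\{f>m\}}|\na f|^2\le\int_{\{f>m\}}G|\na f|+\int H(f-m)_+ .
\]
Then $f\le m_0+C(\|G\|_{L^q}+\|H\|_{L^{q/2}})$.
\end{lem}

\begin{proof}
Let $a(m)=|\{f>m\}|$ and $\Lambda=\|G\|_{L^q}+\|H\|_{L^{q/2}}$. H\"older's inequality and the embedding $H^1_D\subset L^6$ give $\|(f-m)_+\|_{L^6}\le C\Lambda\,a(m)^{1/2-1/q}$. Hence
\[
a(m')\le(C\Lambda)^6(m'-m)^{-6}a(m)^{3-6/q}\qquad\text{for }m'>m\ge m_0 .
\]
Since $3-6/q>1$, iteration along the levels $m_0+C'\Lambda(1-2^{-i})$, with $C'$ large, shows that $a(m_0+C'\Lambda)=0$.
\end{proof}

\begin{lem}[\cite{Si,DJ}]\label{compact}
Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact and the second continuous, and let $1\le r<\infty$. A sequence that is bounded in $L^r(0,\TT;X)$ is relatively compact in $L^r(0,\TT;B)$ in each of the following cases.
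\begin{enumerate}
\item Its time derivatives are bounded in $L^1(0,\TT;Y)$.
\item Its members are piecewise constant in time, with uniform steps $\ep\to0$, and their difference quotients $\pa_\ep$ are bounded in $L^1(\ep,\TT;Y)$.
\end{enumerate}
\end{lem}

\section{Existence of solutions to the time-discrete system}\label{appB}

We prove Proposition~\ref{solv}. System \eqref{scheme} is \eqref{step} with $\sigma=1$, $(n^-,w^-)=(n^{k-1},w^{k-1})$ and $V=V^{k-1}$. With the constants of Proposition~\ref{apriori}, let
\[
\mathcal O=\Big\{(g,h)\in(n_D+W^{1,q}_D)^2:\ \min_{\overline\Omega}g,\ \min_{\overline\Omega}h>\tfrac12c_*,\quad \|g\|_{W^{1,q}}+\|h\|_{W^{1,q}}<2C_*\Big\}.
\]
This set is bounded and open, since $W^{1,q}\subset C(\overline\Omega)$. For $(\bar g,\bar h)\in\overline{\mathcal O}$, define $\mathcal K_\sigma(\bar g,\bar h)=(g,h)$ by solving the two mixed Poisson problems obtained from \eqref{step} by evaluating every term except $\Delta g$ and $\nu\Delta h$ at $(\bar g,\bar h)$.

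The drift terms depend continuously on $(\bar g,\bar h)\in C(\overline\Omega)^2$, with values in $L^q$, and the embedding $W^{1,q}\subset C(\overline\Omega)$ is compact. The remaining terms are bounded and continuous with values in $L^{q/2}$. By (H1), $\mathcal K$ is continuous and compact on $[0,1]\times\overline{\mathcal O}$.

Proposition~\ref{apriori} shows that $\mathcal K_\sigma$ has no fixed point on $\pa\mathcal O$. The map $\mathcal K_0$ is constant, and both components of its value equal the harmonic extension of $n_D$. This pair is a positive solution for $\sigma=0$, so it lies in $\mathcal O$. The Leray-Schauder degree of $I-\mathcal K_1$ on $\mathcal O$ is therefore $1$, and $\mathcal K_1$ has a fixed point. The resulting $n^k$ and $w^k$ are positive and bounded, so the construction can be repeated. \qed

\end{document}
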